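# Tame Realizations of Symplectic Groups over Finite Rings

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We show that for all $g$ and $n$ the group $GSp_{2g}(\mathbb Z/n\mathbb Z)$ is the Galois group of a tamely ramified extension of $\mathbb Q$. This solves Birch's tame inverse Galois problem for these groups. The same holds for $GSp_{2g}(R)$, where $R$ is any finite commutative ring whose reduced quotient is $\mathbb Z/N\mathbb Z$. Except when $g=1$ and $N$ is even, the number of ramified primes is the least possible up to an error that depends only on $g$ and $N$.

*Mathematics Subject Classification (2020)*: Primary 12F12, 11F80, 11R32, 11G10 and 20G10

## §1. Introduction

Let $g\geq 1$. Let $G:=GSp_{2g}$ be the group scheme over $\mathbb Z$ of symplectic similitudes and let $\nu:G\to\mathbb G_m$ be its multiplier. All rings are commutative. If $R$ is a ring, let $R_{\rm red}$ be its reduced quotient.

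Let $\Gamma$ be a finite group and let $d(\Gamma)$ be its minimal number of generators. A *tame realization* of $\Gamma$ is a Galois extension of $\mathbb Q$ with group $\Gamma$ that is at most tamely ramified at every prime. Let $r(\Gamma)$ be the least number of finite primes that ramify in a tame realization of $\Gamma$. We put $r(\Gamma):=\infty$ if there is no such realization. The tame inertia groups are cyclic and, by Minkowski's theorem, they generate $\Gamma$. Hence
$$r(\Gamma)\geq d(\Gamma^{\rm ab}).\tag{1}$$

**1.1. The problem.** Birch asked whether $r(\Gamma)$ is always finite (see [5]). The minimal ramification problem of Boston and Markin asks, in its tame form, whether (1) is an equality when $\Gamma^{\rm ab}\neq1$ (see [7]). Birch's question has a positive answer for solvable groups, by the method of Shafarevich (see [13] and [16, Ch. IX]). Equality in (1) is known, for instance, for semiabelian $p$-groups (see [12]).

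The groups $G(\mathbb Z/n\mathbb Z)$ are usually realized by the $n$-torsion of an abelian variety. For $n=p$ a prime, Arias-de-Reyna and Vila made such realizations tame when $g=1$, and when $g=2$ and $p\geq5$ (see [3] and [4]). Bisatt and Dokchitser constructed Jacobians of every dimension with tame $n$-torsion for squarefree $n$. They deduced tame realizations of $G(\mathbb F_p)$ under a hypothesis of Goldbach type on $2g+2$ (see [6]).

If $n$ is not squarefree, then an $n$-torsion field is never tame, as it contains $\mathbb Q(\mu_n)$. For $p\geq5$ one can instead lift a suitable representation modulo $p$ by Neukirch's theorem on embedding problems (see [15]). This adds ramified primes at each layer, and its hypothesis on roots of unity fails for $p\leq3$. Tame realizations of pro-$p$ congruence subgroups for odd $p$, with no bound on the set of ramified primes, are given in [11].

We prove the following.

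**1.1.1. Theorem.** *Let $N>1$ be squarefree. Let $\varepsilon:=2$ if $g=1$ and $N$ is even, and let $\varepsilon:=1$ otherwise. There is a constant $c=c(g,N)$ such that for every finite ring $R$ with $R_{\rm red}\cong\mathbb Z/N\mathbb Z$ we have*
$$d(R^\times)\leq r(G(R))\leq\varepsilon\, d(R^\times)+c.$$

**1.1.2. Corollary.** *For all $g\geq1$ and $n\geq2$, the group $GSp_{2g}(\mathbb Z/n\mathbb Z)$ has a tame realization. The number of ramified primes can be bounded in terms of $g$ and the set of prime divisors of $n$.*

Thus Birch's problem is solved for all the groups of 1.1.1, with no restriction at the primes $2$ and $3$. We do not obtain equality in (1).

**1.2. Group theory.** In §2 we study elements of $Sp_{2g}(\mathbb F_p)$ whose centralizer in the Lie algebra of $G$ has dimension $g+1$. They need not be semisimple, and this matters for $p\leq 3$. We show that they detect the relevant cohomology classes (see 2.3) and that commuting pairs deform smoothly near them (see 2.4). A criterion for surjectivity is in 2.5.

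**1.3. Arithmetic theory.** In §3 we lift a representation from $\mathbb F_p$ to a finite local ring, with prescribed local behaviour. We use Poitou–Tate duality as in Ramakrishna's method [18], with auxiliary primes modeled on those of Taylor and Wiles [21]. One set of auxiliary primes, of bounded size, serves for all the layers of the ring.

In §4 we obtain the representations over $\mathbb F_p$ from Jacobians and we prove 1.1.1. The Tate module supplies local lifts only at places other than $p$.

## §2. Symplectic groups over local rings

The notations of 2.1 remain in force until the end of §3. Sections 2.2 and 2.3 concern the residue field, and 2.4 and 2.5 concern its thickenings.

**2.1. Good elements.** Let $p$ be a prime and let $k:=\mathbb F_p$. Let $V:=k^{2g}$, with its alternating form $\langle\,,\rangle$. Let $H:=G(k)$ and $H':=Sp_{2g}(k)$.

The Lie algebra $M$ of $G_k$ consists of those $X\in{\rm End}(V)$ for which there is $d\nu(X)\in k$ with
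$$\langle Xx,y\rangle+\langle x,Xy\rangle=d\nu(X)\langle x,y\rangle\qquad(x,y\in V).$$
The group $H$ acts on $M$ by conjugation. Let $\mathfrak s:={\rm Ker}(d\nu)$.

For $v\in V$ let $E_v(x):=\langle x,v\rangle v$. The $E_v$ span $\mathfrak s$, and those with $v\neq0$ form one $H'$-orbit. We identify the $H'$-module $\mathfrak s^*$ with the space of quadratic forms on $V$, by evaluating on the $E_v$.

We call $h\in H'$ *good* if $\dim M^h=g+1$. We will use three examples.

**(a)** Identify $V$ with $\mathbb F_{p^{2g}}$ and write $\bar x:=x^{p^g}$. Take $\langle x,y\rangle={\rm Tr}(\delta x\bar y)$, where $\bar\delta=-\delta\neq0$. Let $h_0$ be multiplication by an element of order $p^g+1$. This element generates the field. So $M^{h_0}=\{a\mid a+\bar a\in k\}$, on which $d\nu(a)=a+\bar a$. Thus $h_0$ is good. We fix a non-scalar $X_0\in M^{h_0}$ with $d\nu(X_0)=1$.

**(b)** Let $g=1$. Fix $v\neq0$ and let $X_1:=E_v$ and $h_1:=1+X_1$. Then $M^{h_1}=k+kX_1$, so $h_1$ is good.

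**(c)** Let $g=p=2$. Identify $V$ with $\mathbb F_4^2$, with the form ${\rm Tr}(x_1\bar y_2+x_2\bar y_1)$. Let $u(x_1,x_2):=(x_2,0)$ and let $\zeta\in\mathbb F_4$ have order $3$. The element $h_2:=\zeta(1+u)\in H'$ has order $6$, and its commutant in ${\rm End}(V)$ is $\mathbb F_4[u]$. The adjoint of $a+bu$ is $\bar a+\bar bu$. So $M^{h_2}=\mathbb F_4+ku$. Thus $h_2$ is good and $d\nu$ is non-zero on $M^{h_2}$.

**2.2. Lemma.** **(a)** *We have $[M,\mathfrak s]=\mathfrak s$. The elements $hXh^{-1}-X$, with $h\in H'$ and $X\in M$, span $\mathfrak s$.*

**(b)** *If $(g,p)\neq(1,2)$, then $X_0$ generates the $H$-module $M$. If $(g,p)=(1,2)$, then $X_0$ and $X_1$ generate it.*

*Proof:* Let $v\in V$. Let $P\in M$ be the projector onto a Lagrangian containing $v$, along a complementary Lagrangian. We have $PE_v=E_v$ and $E_vP=0$. So
$$[P,E_v]=E_v\qquad\text{and}\qquad(1+E_v)P(1+E_v)^{-1}-P=-E_v.$$
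This proves (a).

We prove (b). If $p$ is odd, then $M=k\oplus\mathfrak s$ is a sum of two non-isomorphic simple modules, and both components of $X_0$ are non-zero. If $p=2$, then it suffices to find a non-zero $E_v$ in the submodule $M_0$ generated by the given elements, as $d\nu(X_0)\neq0$. For $g=1$ we have $X_1$.

Let $p=2$ and $g\geq2$. The quadratic form $\langle X_0x,x\rangle$ has a zero $v\neq0$. Let $u:=X_0v$, so that $\langle u,v\rangle=0$. Write $E_{v,w}(x):=\langle x,w\rangle v+\langle x,v\rangle w$. As $d\nu(X_0)=1$, we get that $M_0$ contains
$$Y:=(1+E_v)X_0(1+E_v)+X_0=E_v+E_{v,u}.$$
If $u\in kv$, then $Y=E_v$. Otherwise choose $w$ with $\langle v,w\rangle=0$ and $\langle u,w\rangle=1$. Then $M_0$ contains $(1+E_w)Y(1+E_w)+Y=E_{v,w}$. Both $(v,w)$ and $(v,u)$ are bases of isotropic planes, so they are conjugate under $H'$ by Witt's theorem. Hence $E_{v,u}\in M_0$, and so $E_v\in M_0$. $\square$

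**2.3. Proposition.** *Every non-zero class in $H^1(H,M^*\otimes\nu)$ has non-zero restriction to the cyclic group generated by some good element.*

*Proof:* If $g=1$, then $h_1$ generates a Sylow $p$-subgroup of $H$ and we are done. From now on $g\geq2$.

Let $p\geq5$. We show that the cohomology group is zero. The Siegel parabolic subgroup contains a Sylow $p$-subgroup of $H$. Let $U$ be its unipotent radical and let $T$ be the group of matrices ${\rm diag}(a1_g,b1_g)$. As $UT$ is normal in the parabolic subgroup, it suffices to show that $H^0$ and $H^1$ of $UT$ vanish. The characters of $T$ on $M^*\otimes\nu$ are $a^2$, $ab$ and $b^2$, and $T$ acts on $U$ by $a/b$. So the characters of $T$ on $H^1(U,M^*\otimes\nu)$ are among $ab$, $b^2$ and $b^3/a$. None of these characters is trivial, which gives the vanishing.

Let $p\leq3$. Restriction from $H$ to $H'$ is injective on cohomology. We have an exact sequence of $H'$-modules
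$$0\to k\,d\nu\to M^*\to\mathfrak s^*\to0.$$
By 2.3.1 below, every class in $H^1(H',M^*)$ comes from ${\rm Hom}(H',k)$. This group is zero unless $g=p=2$.

In that case $H'\cong S_6$, and the only class to consider is ${\rm sgn}\cdot d\nu$, with ${\rm sgn}:S_6\to k$ the sign. All elements of order $6$ of $S_6$ are odd. So this cocycle takes the value $d\nu$ at $h_2$. By 2.1 (c), $d\nu$ does not lie in $(M^{h_2})^\perp=(h_2-1)M^*$. Hence the restriction to $\langle h_2\rangle$ is non-zero. $\square$

For $g\geq3$ the next Lemma is a result of Putman [17]. We need also $g=2$, and we include a direct proof.

**2.3.1. Lemma.** *If $p\leq3$ and $g\geq2$, then $H^1(H',\mathfrak s^*)=0$.*

*Proof:* For a vector space $W$ let ${\rm Q}(W)$ be the space of quadratic forms on $W$. Let $\mathcal A$ be an affine space under ${\rm Q}(V)$ with a compatible action of $H'$. We must find a fixed point.

Write $V$ as an orthogonal sum of planes $V_1,\dots,V_g$. The groups $H_{ij}:=Sp(V_i\oplus V_j)$, for $i\neq j$, generate $H'$. Every subgroup of order prime to $p$ has a fixed point in $\mathcal A$.

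*Case $p=3$.* Let $D_i$ be the normal quaternion subgroup of order $8$ of $Sp(V_i)$, and let $D:=\prod D_i$. We have ${\rm Q}(V)^D=0$. So $D$ has a unique fixed point $x$, and $x$ is fixed by each $Sp(V_i)$.

Let $i\neq j$. Identify $V_i$ with $V_j$ and let $s$ be the involution that exchanges them. It normalizes $D$, so it fixes $x$. The involution $s$, the element $(1,-1)$ and the diagonal of $D_i\times D_j$ generate an extraspecial subgroup $D'$ of $H_{ij}$ of order $32$. This subgroup acts absolutely irreducibly on $V_i\oplus V_j$ and preserves an alternating form, so it preserves no non-zero quadratic form on $V_i\oplus V_j$.

Hence $x$ is the only fixed point of $D'\times\prod_{l\neq i,j}D_l$, and so the normalizer of $D'$ in $H_{ij}$ fixes $x$. This normalizer is the maximal subgroup $2^{1+4}.A_5$ of $Sp_4(\mathbb F_3)$, cf. [8]. Its order is not divisible by $9$, so it does not contain $Sp(V_i)\times Sp(V_j)$. Thus $H_{ij}$ fixes $x$.

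*Case $p=2$ and $g=2$.* We show that $H^0$ and $H^1$ of the normal subgroup $A_6$ of $H'$, with coefficients in ${\rm Q}(V)$, are zero. This gives a unique fixed point of $H'$. In this case all cohomology groups are those of $A_6$, unless another group is shown.

Each of the two simple modules $W$ of dimension $4$ lies in an exact sequence $0\to W\to P/k\to k\to0$, where $P$ is a permutation module on six points. We have $H^1(k)=0$ and $H^1(P)={\rm Hom}(A_5,k)=0$. The map $H^2(k)\to H^2(P)=H^2(A_5,k)$ is injective, as the double cover of $A_6$ does not split over $A_5$. So $H^0(P/k)=H^1(P/k)=0$, and therefore $\dim H^1(W)=1$.

Let $\Lambda$ be the space of alternating forms on $V$. Its invariants are spanned by $\langle\,,\rangle$. This form lies in the kernel $\Lambda_0$ of the contraction $\Lambda\to k$, and $\Lambda_0/k\langle\,,\rangle$ is simple of dimension $4$. So $\dim H^1(\Lambda_0)\leq1$, and the connecting map $k\to H^1(\Lambda_0)$ is injective. Hence $H^1(\Lambda)=0$.

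Finally we use the exact sequence $0\to V\to{\rm Q}(V)\to\Lambda\to0$. We have $H^0({\rm Q}(V))=0$, as the two orthogonal groups have orders $72$ and $120$. So $H^0(\Lambda)\to H^1(V)$ is bijective, and $H^1({\rm Q}(V))=0$.

*Case $p=2$ and $g\geq3$.* Let $D_l$ be the subgroup of order $3$ of $Sp(V_l)$, and let $D:=\prod D_l$. We have ${\rm Q}(V)^{D_l}=kq_l\oplus{\rm Q}(V_l^\perp)$, where $q_l$ is the anisotropic form on $V_l$. So
$$\mathcal A_l:=\mathcal A^{D_l}/{\rm Q}(V_l^\perp)$$
is a set with two elements, on which $Sp(V_l^\perp)$ acts. We have $\mathcal A^D=\prod_l\mathcal A_l$.

Likewise the fixed set of $\prod_{l\neq i,j}D_l$ is $H_{ij}$-equivariantly a product $\mathcal A_{ij}\times\prod_{l\neq i,j}\mathcal A_l$, where $\mathcal A_{ij}$ is an affine space under ${\rm Q}(V_i\oplus V_j)$. By the previous case, $H_{ij}$ has a unique fixed point $y_{ij}$ in $\mathcal A_{ij}$. It lies in $\mathcal A_{ij}^{D_i\times D_j}=\mathcal A_i\times\mathcal A_j$.

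In particular $Sp(V_j)$ fixes a point of $\mathcal A_i$, so it acts trivially on $\mathcal A_i$. The conjugates of $Sp(V_j)$ generate $Sp(V_i^\perp)$, which therefore acts trivially on $\mathcal A_i$ as well. An element of $Sp(V_i^\perp)$ that exchanges $V_j$ and $V_l$ and fixes the other planes takes $y_{ij}$ to $y_{il}$. So the component $x_i\in\mathcal A_i$ of $y_{ij}$ does not depend on $j$. The point $(x_1,\dots,x_g)\in\mathcal A^D$ is fixed by all the $H_{ij}$. $\square$

**2.4. Lemma.** *Let $C\subset G\times G$ be the scheme over $\mathbb Z_p$ of commuting pairs, and let $h$ be good. Then $C$ is smooth over $\mathbb Z_p$ at $(h,1)$. If $d\nu$ is non-zero on $M^h$, then the morphism $C\to\mathbb G_m$, $(x,y)\mapsto\nu(y)$, is also smooth at $(h,1)$.*

*Proof:* Let $m:=\dim M+g+1$. The tangent space of $C_k$ at $(h,1)$ is $M\oplus M^h$. So the completed local ring $\mathcal O$ of $C$ at this point is a quotient of $\mathbb Z_p[[t_1,\dots,t_m]]$.

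Over $\mathbb Q_p$, consider the pairs $(x,y)$ with $x$ regular semisimple and $y$ in the maximal torus containing $x$. They form an irreducible variety of dimension $m$. Its closure in $C$ is flat over $\mathbb Z_p$ and contains $G\times\{1\}$. So $\dim\mathcal O\geq m+1$, and therefore $\mathcal O=\mathbb Z_p[[t_1,\dots,t_m]]$. The second assertion follows by looking at tangent spaces. $\square$

**2.5. A surjectivity criterion.** Let $R$ be a finite local ring with maximal ideal $\mathfrak m$ and residue field $k$. Let $K_n:={\rm Ker}(G(R)\to G(R/\mathfrak m^n))$. So $K_n/K_{n+1}=M\otimes_k\mathfrak m^n/\mathfrak m^{n+1}$ for $n\geq1$.

Criteria of the following kind go back to Serre [19, Ch. IV]. The use of commutators together with the multiplier, which covers $p=2$, is as in Vasiu [22, 2.2.1, 2.4.1 and 4.2.1].

**2.5.1. Lemma.** *Let $\Gamma$ be a subgroup of $G(R)$ that surjects onto $H$. Let $\Delta$ be a subgroup of $K_1$ normalized by $\Gamma$. If $\Delta$ surjects onto $K_1/K_2$ and $\nu(\Delta)=1+\mathfrak m$, then $\Delta=K_1$.*

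*Proof:* Let $K_n':=K_n\cap Sp_{2g}(R)$. We check by induction on $n\geq1$ that $\Delta\cap K_n'$ surjects onto $K_n'/K_{n+1}'=\mathfrak s\otimes\mathfrak m^n/\mathfrak m^{n+1}$.

Commutators of elements of $\Gamma$ with elements of $\Delta$ lie in $\Delta\cap K_1'$. Their images include all $(hXh^{-1}-X)\otimes x$. By 2.2 (a) this settles $n=1$.

Let $\delta\in\Delta$ have image $X\otimes x$ in $K_1/K_2$, and let $\delta'\in\Delta\cap K_n'$ have image $Y\otimes y$ in $K_n'/K_{n+1}'$. Their commutator lies in $\Delta\cap K'_{n+1}$ and has image $[X,Y]\otimes xy$. As $[M,\mathfrak s]=\mathfrak s$, this gives the inductive step.

So $K_1'\subset\Delta$. As $K_1/K_1'=1+\mathfrak m$, we get $\Delta=K_1$. $\square$

## §3. Lifting with few auxiliary primes

We fix the hypotheses in 3.1, choose the auxiliary primes in 3.2, and construct the lift in 3.3.

For a field $K$ let $\Gamma_K$ be its absolute Galois group. For a place $v$ of $\mathbb Q$ let $\Gamma_v\subset\Gamma_{\mathbb Q}$ be a decomposition group, and let ${\rm rec}_v:\mathbb Q_v^\times\to\Gamma_v^{\rm ab}$ be the reciprocity map. For a set $\Sigma$ of places let $\Gamma_\Sigma$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $\Sigma$. All homomorphisms are continuous.

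**3.1. The hypotheses.** Let $R$ be as in 2.5. Let $\bar\rho:\Gamma_{\mathbb Q}\to H$ be a homomorphism. Let $S$ be a finite set of places containing $p$, $\infty$ and the primes at which $\bar\rho$ ramifies. For each $v\in S$ let $\lambda_v:\Gamma_v\to G(R)$ be a lift of $\bar\rho|_{\Gamma_v}$. We assume:

**(i)** $\bar\rho$ is surjective and $\nu\circ\bar\rho$ is the mod $p$ cyclotomic character;

**(ii)** the group $\bar\rho(\Gamma_p)$ has order prime to $p$;

**(iii)** if $p=2$, then $\prod_{v\in S}(\nu\circ\lambda_v)({\rm rec}_v(a))=1$ for $a\in\{-1,2\}$.

By (i), the Cartier dual $M^*(1)$ of the Galois module $M$ is $M^*\otimes\nu$. If $p$ is odd, let $\Phi:=0$. If $p=2$, let $\Phi\subset H^1(\Gamma_S,M^*(1))$ consist of the classes $\kappa_a\,d\nu$, where $a\in\{\pm1,\pm2\}$ and $\kappa_a:\Gamma_{\mathbb Q}\to k$ is the Kummer character of $a$.

Choose $e\geq3$ such that $p^e$ annihilates $K_1$, and hence also $1+\mathfrak m$. Let
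$$F:=\mathbb Q(\mu_{p^e})\ \text{ if $p$ is odd},\qquad F:=\mathbb Q(\mu_{2^{e+1}},2^{1/2^e})\ \text{ if $p=2$}.$$
We have $F=F_0(\mu_p)$, where $F_0/\mathbb Q$ is a Galois $p$-extension unramified outside $\{p,\infty\}$. Every non-trivial Galois subextension of $F_0/\mathbb Q$ is wildly ramified at $p$.

Let $L$ be the field cut out by $\bar\rho$. By (ii) we have $L\cap F_0=\mathbb Q$. So
$${\rm Gal}(LF/\mathbb Q)=H\times{\rm Gal}(F_0/\mathbb Q)\qquad\text{and}\qquad\bar\rho(\Gamma_F)=H'.\tag{2}$$

We call a prime $q\notin S$ *admissible* if it splits completely in $F$ and $h_q:=\bar\rho(\sigma_q)$ is good, where $\sigma_q\in\Gamma_q$ is a Frobenius element. Let $\tau_q\in\Gamma_q$ lift a generator of tame inertia.

Let $R'$ be a non-zero quotient of $R$. A lift of $\bar\rho|_{\Gamma_q}$ to $G(R')$ maps inertia to a group annihilated by $p^e$. As $q\equiv1\bmod p^e$, the relation $\sigma_q\tau_q\sigma_q^{-1}=\tau_q^q$ then says that the images of $\sigma_q$ and $\tau_q$ commute. Thus such lifts are the same as points of $C(R')$ that reduce to $(h_q,1)$.

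**3.2. Proposition.** *There is a set $Q_0$ of at most $\dim H^1(\Gamma_S,M^*(1))$ admissible primes such that the kernel of*
$$H^1(\Gamma_S,M^*(1))\to\bigoplus_{q\in Q_0}H^1(\Gamma_q,M^*(1))$$
*is $\Phi$.*

*Proof:* The classes in $\Phi$ vanish at every admissible prime. So it suffices to show that any class outside $\Phi$ is non-zero at some admissible prime. Let $\varphi$ be a cocycle representing such a class. By Chebotarev's theorem, it suffices to find $\sigma\in\Gamma_F$ such that $h:=\bar\rho(\sigma)$ is good and
$$\varphi(\sigma)\notin(h-1)M^*=(M^h)^\perp.\tag{3}$$

Suppose first that $\varphi(\Gamma_{LF})\neq0$. This is an $H$-submodule of $M^*$. By 2.2 (b), it is not orthogonal to $M^h$ for some good element $h$. Choose $\sigma\in\Gamma_F$ above $h$, cf. (2). For $\gamma\in\Gamma_{LF}$ we have $\varphi(\gamma\sigma)=\varphi(\gamma)+\varphi(\sigma)$. So some $\gamma\sigma$ satisfies (3).

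Suppose now that $\varphi(\Gamma_{LF})=0$. By (2), the class of $\varphi$ lies in
$$H^1(H,M^*\otimes\nu)\oplus{\rm Hom}\big({\rm Gal}(F_0/\mathbb Q),(M^*\otimes\nu)^H\big).$$
By 2.2 (a) we have $(M^*)^{H'}=k\,d\nu$. So the second summand is zero if $p$ is odd, and it is contained in $\Phi$ if $p=2$. Hence the first component of $\varphi$ is non-zero, and 2.3 provides the required $\sigma$. $\square$

The bound in 3.2 depends only on $\bar\rho$ and $S$, although the primes in $Q_0$ depend on $R$.

**3.3. Theorem.** *Let $Q_0$ be as in 3.2. Let $Q_1$ be a finite set of admissible primes disjoint from $Q_0$. For each $q\in Q_1$ let $x_q\in\mathfrak m$, and let $X_q\in M^{h_q}$ with $d\nu(X_q)\in\{0,1\}$. Let $\Sigma:=S\cup Q_0\cup Q_1$. Then $\bar\rho$ has a lift $\rho:\Gamma_\Sigma\to G(R)$ with the following properties.*

**(a)** *For $v\in S$, the restriction $\rho|_{\Gamma_v}$ is conjugate to $\lambda_v$ under $K_1$.*

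**(b)** *For $q\in Q_1$, the image of $\rho(\tau_q)$ in $K_1/K_2$ is $X_q\otimes x_q$. If $d\nu(X_q)=1$, then also $\nu(\rho(\tau_q))=1+x_q$.*

*Proof:* Choose a chain of ideals from $\mathfrak m$ to $0$ that passes through $\mathfrak m^2$ and has successive quotients isomorphic to $k$. Let $R'\to R''$ be two consecutive quotients of $R$ in this chain. We assume that $\rho'':\Gamma_\Sigma\to G(R'')$ lifts $\bar\rho$ and satisfies (a) and (b) over $R''$, and we construct such a lift over $R'$. We identify ${\rm Ker}(G(R')\to G(R''))$ with $M$.

We first choose for each $v\in\Sigma$ a local lift $\lambda_v':\Gamma_v\to G(R')$ of $\rho''|_{\Gamma_v}$.

- For $v\in S$ we take a conjugate of $\lambda_v$.
- For $q\in Q_0$ we take any lift. One exists by 2.4.
- For $q\in Q_1$ we take a lift satisfying (b). If $\mathfrak m^2R'=0$, we send $\tau_q$ to $1+x_qX_q$, which commutes with every lift of $h_q$. Otherwise the first part of (b) already holds over $R''$, and the second part is achieved by 2.4.

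So the obstruction to lifting $\rho''$ is a class in $H^2(\Gamma_\Sigma,M)$ that vanishes at all $v\in\Sigma$. By Poitou–Tate duality (see [16, 8.6.7]), the group of such classes is dual to the group of classes in $H^1(\Gamma_\Sigma,M^*(1))$ that vanish at all $v\in\Sigma$. A class of the latter kind comes from $\Gamma_S$, so it lies in $\Phi$ by 3.2.

Moreover $\Phi$ injects into $H^1(\Gamma_p,M^*(1))$. Indeed, for $p=2$ the line $k\,d\nu$ is a direct summand of $M^*$ as a $\Gamma_2$-module by (ii), and $-1$, $2$, $-2$ are not squares in $\mathbb Q_2$. Thus the obstruction vanishes. Let $\rho':\Gamma_\Sigma\to G(R')$ be a lift of $\rho''$.

Let $z_v\in H^1(\Gamma_v,M)$ be the class of the cocycle $\lambda_v'\cdot(\rho'|_{\Gamma_v})^{-1}$. We seek $z\in H^1(\Gamma_\Sigma,M)$ that restricts to $z_v$ for $v\in S$ and differs from $z_q$ by an unramified class for $q\in Q_1$.

We use the Poitou–Tate exact sequence (see [16, 8.6.10]). It shows that $z$ exists if the sum of the local Tate pairings $\sum_{v\in S\cup Q_1}(z_v,\varphi)_v$ is zero for every $\varphi\in H^1(\Gamma_\Sigma,M^*(1))$ that is unramified on $Q_1$ and trivial on $Q_0$. By 3.2, these $\varphi$ form $\Phi$. So for odd $p$ there is nothing to check.

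Let $p=2$ and $\varphi=\kappa_a\,d\nu$, with $a\in\{-1,2\}$. This class vanishes on $Q_1$. The quotient $(\nu\circ\lambda_v')/(\nu\circ\rho')$ is the quadratic character $d\nu(z_v)$ of $\Gamma_v$, and $(z_v,\varphi)_v$ is its value at ${\rm rec}_v(a)$. In view of (iii), we have to show that
$$\prod_{v\in S}(\nu\circ\rho')({\rm rec}_v(a))=1.$$
The product over all places is $1$, by the reciprocity law. The factors outside $\Sigma$ are $1$, as $a$ is a unit there. The factors at $q\in Q_0\cup Q_1$ are $1$, as $a$ is a $2^e$-th power in $\mathbb Q_q$. So the product over $S$ is $1$.

Thus $z$ exists. We multiply $\rho'$ by a cocycle representing $z$. The new lift satisfies (a). For $q\in Q_1$, unramified cocycles and coboundaries vanish at $\tau_q$. So the new lift takes the value $\lambda_q'(\tau_q)$ at $\tau_q$, and it satisfies (b). $\square$

## §4. Tame realizations

In 4.1 we produce the representations $\bar\rho$. In 4.2 we combine them with 3.3 and 2.5.1 to prove 1.1.1. We close with remarks in 4.3.

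Curves with local behaviour like that in 4.1 (b) were first constructed in [6], by means of Mumford curves. We use a degeneration of compact type instead.

**4.1. Proposition.** *Let $p$ be a prime and let $T$ be a finite set of primes. Let $E$ be a number field linearly disjoint from $\mathbb Q(\mu_p)$. There is a Jacobian $A$ over $\mathbb Q$ of dimension $g$ such that:*

**(a)** *the image of $\Gamma_E$ acting on $A[p]$ is $G(\mathbb F_p)$;*

**(b)** *for each $\ell\in T$, the $\Gamma_\ell$-module $A[p]$ is isomorphic to $(\mathbb Z/p\mathbb Z\oplus\mu_p)^g$.*

*Proof:* We use a family of curves of genus $g$ over an open subset $U$ of an affine space over $\mathbb Q$, whose geometric monodromy group modulo $p$ is $Sp_{2g}(\mathbb F_p)$.

If $p$ is odd or $g\leq2$, we take the curves $y^2=f(x)$, with $f$ separable of degree $2g+2$. The monodromy group contains the principal congruence subgroup of level $2$, cf. [1]. So it surjects onto $Sp_{2g}(\mathbb F_p)$ for odd $p$. Modulo $2$ it is the image of $S_{2g+2}$, which is $Sp_{2g}(\mathbb F_2)$ for $g\leq2$.

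If $p=2$ and $g\geq3$, write $g+2=a+b$ with $0\leq b-a\leq1$. We take the smooth triple covers of $\mathbb P^1$ given by binary cubic forms whose coefficients are polynomials of degrees at most $2a-b$, $a$, $b$ and $2b-a$. These are the trigonal curves of least Maroni invariant. Their geometric monodromy group is $Sp_{2g}(\widehat{\mathbb Z})$, cf. [14, §5].

By the hypothesis on $E$, the monodromy group modulo $p$ of the family over $U_E$ is $G(\mathbb F_p)$. So (a) holds outside a thin subset of $U(\mathbb Q)$. The complement of a thin subset is dense in $\prod_{\ell\in T}U(\mathbb Q_\ell)$ (see [9] and [20, Ch. 3]). Condition (b) defines an open subset of $U(\mathbb Q_\ell)$, by Krasner's lemma. It remains to show that this subset is non-empty.

*Let $p$ be odd.* Let $B$ be the Tate curve over $\mathbb Q_\ell$ with parameter $\ell^{2p}$. Then $B[2p]\cong\mathbb Z/2p\mathbb Z\oplus\mu_{2p}$. This settles $g=1$.

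For $g\geq2$, form a chain of $g$ copies of $B$, gluing a point of order $2$ of each copy to the origin of the next. This is a stable hyperelliptic curve of compact type, with Jacobian $B^g$. The stack of stable hyperelliptic curves is smooth, and the smooth curves are dense in it. So the chain is the fibre at a rational point of a family, over a smooth $\mathbb Q_\ell$-variety, whose general fibre is smooth and hyperelliptic.

The nearby $\mathbb Q_\ell$-points are Zariski dense. Their fibres have a rational point, and the $p$-torsion of their Jacobians is isomorphic to $B[p]^g$. Any smooth fibre among them comes from $U(\mathbb Q_\ell)$.

*Let $p=2$.* Let $Z$ be a curve $y^2=f(x)$ with $f$ split over $\mathbb Q_\ell$. All $2$-torsion points of its Jacobian are rational. This settles $g\leq2$.

For $g\geq3$ we use the stack $\mathcal G^1_3$ of smooth curves of genus $g$ with a pencil of degree $3$. It is smooth of dimension $2g+1$, cf. [2, Ch. XXI, §6]. The pencils with a base point form a substack of dimension $2g$. Among the other pencils, those of least Maroni invariant are open and dense.

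The hyperelliptic pencil of $Z$, with a rational base point added, is a $\mathbb Q_\ell$-point of $\mathcal G^1_3$. So it can be approximated by $\mathbb Q_\ell$-points that are base point free and of least Maroni invariant. A sufficiently close curve has a rational point, and all the $2$-torsion of its Jacobian is rational. It comes from $U(\mathbb Q_\ell)$. $\square$

**4.2. Proof of 1.1.1.** The multiplier maps $G(R)$ onto $R^\times$, so the lower bound follows from (1). For the upper bound, write $R=\prod_{p\mid N}R_p$, where $R_p$ is local with maximal ideal $\mathfrak m_p$ and residue field $\mathbb F_p$. We attach an index $p$ to the objects of §2 and §3.

**4.2.1. The residual representations.** Let $T$ consist of $7$, the divisors of $N$, and the primes at most $2g+1$. We apply 4.1 to the primes $p\mid N$ one after another, and we get Jacobians $A_p$.

At each step we take for $E$ the compositum of the fields $\mathbb Q(A_{p'}[p'])$ already constructed. By 4.1 (b) it is unramified at $p$, so it is linearly disjoint from $\mathbb Q(\mu_p)$. Let $\bar\rho_p$ be the representation on $A_p[p]$, and let $L$ be the field cut out by all the $\bar\rho_p$. By 4.1 (a) we have
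$${\rm Gal}(L/\mathbb Q)=\prod_{p\mid N}G(\mathbb F_p).\tag{4}$$

The field $L$ is tame at the primes of $T$, by 4.1 (b). At a prime $\ell\notin T$, wild inertia acts on the $p$-adic Tate module of $A_p$ through a finite $\ell$-group, with characteristic polynomials in $\mathbb Z[x]$ (see [10]). As $\ell>2g+1$, this action is trivial. So $L$ is tame everywhere.

Let $S_p$ consist of $p$, $7$, $\infty$ and the primes of bad reduction of $A_p$. We put
$$c:=\sum_{p\mid N}\big(|S_p|+\dim H^1(\Gamma_{S_p},M_p^*(1))\big).$$
All choices so far depend only on $g$ and $N$.

**4.2.2. The local lifts.** Conditions 3.1 (i) and (ii) hold for $\bar\rho_p$, by 4.1. We define $\lambda_v:\Gamma_v\to G(R_p)$ for $v\in S_p$ as follows.

- If $v=p$, we lift the group $\bar\rho_p(\Gamma_p)$, of order prime to $p$, isomorphically to $G(R_p)$.
- If $p=2$ and $v=7$, then $\bar\rho_2|_{\Gamma_7}$ is trivial. We take $\lambda_7:={\rm diag}(\eta1_g,1_g)$, where $\eta:\Gamma_7\to\{\pm1\}$ is a ramified quadratic character.
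- In all other cases we take the action on the $p$-adic Tate module of $A_p$, followed by $G(\mathbb Z_p)\to G(R_p)$.

We check 3.1 (iii). Let $p=2$ and $a\in\{-1,2\}$. The lift $\lambda_2$ is trivial. At finite $v\neq2,7$, the character $\nu\circ\lambda_v$ is unramified and $a$ is a unit. The factor at $\infty$ is the sign of $a$, and the factor at $7$ is the Legendre symbol $\left(\frac a7\right)$. These two agree for $a\in\{-1,2\}$, so the product is $1$.

**4.2.3. The global lifts.** Let $Q_{0,p}$ be given by 3.2, and let $d:=d(R^\times)$. For each $p\mid N$ choose generators $1+x_{p,1},\dots,1+x_{p,d}$ of the group $1+\mathfrak m_p$. The $x_{p,j}$ span $\mathfrak m_p/\mathfrak m_p^2$.

Every non-trivial Galois subextension of the compositum of the $F_{0,p}$ is wildly ramified at some prime. So this compositum is linearly disjoint from $L$. By (4) and Chebotarev's theorem, there are distinct primes $q_1,\dots,q_d$, outside all the sets $S_p\cup Q_{0,p}$, with the following property: each $q_j$ splits in every $F_{0,p}$, and a Frobenius element at $q_j$ maps under every $\bar\rho_p$ to the element $h_0$ of 2.1 (a). As $\nu(h_0)=1$, these primes are admissible for every $p\mid N$.

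If $g=1$ and $N$ is even, we also choose $d$ further primes $q_1',\dots,q_d'$ outside all these sets. We take them admissible for $p=2$, with Frobenius image $h_1$.

For each $p$ we apply 3.3 with the data $(X_0,x_{p,j})$ at $q_j$. If $(g,p)=(1,2)$, we use in addition the data $(X_1,x_{2,j})$ at $q_j'$. We get lifts $\rho_p$. Let
$$\rho:=\prod_{p\mid N}\rho_p:\Gamma_{\mathbb Q}\to G(R).$$
It ramifies at no more than $\varepsilon d+c$ primes.

The representation $\rho_p$ is tame at $p$, by 3.3 (a). At a prime $\ell\neq p$, wild inertia is a pro-$\ell$ group killed by $\bar\rho_p$. So $\rho_p$ maps it into the $p$-group $K_{1,p}$, and therefore kills it. Thus $\rho$ is tame everywhere.

**4.2.4. Surjectivity.** Let $\Gamma$ be the image of $\rho$ and let $\Delta_p:=\Gamma\cap K_{1,p}$. The components $\rho_p(\tau_{q_j})$ of $\rho(\tau_{q_j})$ have pairwise coprime orders. So each of them is a power of $\rho(\tau_{q_j})$ and lies in $\Delta_p$. The elements $\rho_2(\tau_{q_j'})$, when present, lie in $\Delta_2$.

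The group $\Delta_p$ is normalized by the image of $\rho_p$, which surjects onto $G(\mathbb F_p)$. By 3.3 (b) and 2.2 (b), the group $\Delta_p$ surjects onto $M_p\otimes\mathfrak m_p/\mathfrak m_p^2$. By 3.3 (b) we also have $\nu(\Delta_p)=1+\mathfrak m_p$. So $\Delta_p=K_{1,p}$, cf. 2.5.1.

Together with (4), this gives $\Gamma=G(R)$. Hence $r(G(R))\leq\varepsilon d+c$. $\square$

Corollary 1.1.2 follows, as $d((\mathbb Z/n\mathbb Z)^\times)$ is at most one more than the number of prime divisors of $n$.

**4.3. Remarks.** **(a)** For fixed $g$ and $p$, the numbers $r(G(\mathbb Z/p^m\mathbb Z))$ are bounded, but the ramified primes vary with $m$. One does not expect a single finite set of primes to serve for all $m$. By compactness, such a set would give a finitely ramified representation onto $G(\mathbb Z_p)$ that is tame at $p$, contrary to the Fontaine–Mazur conjecture.

**(b)** The term $d(R^\times)$ can be arbitrarily large with $N$ fixed. For instance, let $R=\mathbb F_p[t]/(t^{m+1})$ and $(g,p)\neq(1,2)$. Then 1.1.1 gives $r(G(R))=m-\lfloor m/p\rfloor+O_{g,p}(1)$.

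**(c)** The method does not remove the constant $c$, as the primes of $S_p\cup Q_{0,p}$ need not ramify in the maximal abelian subextension. It also says nothing about rings whose residue fields are not prime fields, for which we have no analogue of 4.1.
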